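\documentclass[11pt]{amsart}
\usepackage[margin=1.12in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf 1}
\allowdisplaybreaks[2]

\title[A short proof of the gap $3n/2$]{A short proof of the gap $3n/2$ in Chern's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a complete minimal hypersurface of $\mathbb S^{n+1}(1)$, $n\ge4$, whose second fundamental form has constant squared norm $S>n$. In the closed case, Chern's conjecture predicts $S\ge2n$. Cheng, Li, Wei and Yin proved that $S>\frac32n$. We give a short proof of their theorem that treats all dimensions at once. If $S\le\frac32n$, one pointwise estimate bounds the Laplacians of two test functions from below, and the generalized maximum principle then gives two incompatible conclusions.
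\end{abstract}
\maketitle

\section{Introduction}

Throughout, $X:M^n\to\mathbb S^{n+1}(1)$ is a connected immersed minimal hypersurface with second fundamental form $h$, and
\[
 S=|h|^2,\qquad f_k=\tr(h^k).
\]
Its scalar curvature equals $n(n-1)-S$, so it is constant exactly when $S$ is. By the identity of Simons \cite{s}, the only constant values of $S$ in $[0,n]$ are $0$ and $n$. The value $n$ characterizes the minimal Clifford hypersurfaces (Chern--do Carmo--Kobayashi \cite{cdk}, Lawson \cite{l}). The next value is the subject of the following form of Chern's conjecture.

\vskip2mm
\noindent
{\bf Chern's conjecture.} No closed minimal hypersurface of $\mathbb S^{n+1}(1)$ has constant $S$ with $n<S<2n$.
\vskip2mm

\noindent
Peng and Terng \cite{pt1,pt2} found the first gap above $n$. The lower bound for $S$ was raised to $\frac43n$ by Yang and Cheng \cite{yc}, to $\frac{10}7n$ by Suh and Yang \cite{sy}, and to $\frac{85}{59}n$ by Chen \cite{c}. Cheng, Li, Wei and Yin \cite{clwy} then obtained the following theorem, which we reprove here.

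\begin{theorem}\label{thm:main}
Suppose that $n\ge4$ and that the minimal hypersurface $X:M^n\to\mathbb S^{n+1}(1)$ is complete and has constant scalar curvature. Then $S>n$ implies $S>\frac32n$.
\end{theorem}

The proof in \cite{clwy} uses the vanishing of the gradient of a test function along a maximizing sequence. It also needs a dichotomy for an associated projection, an inequality for the Gram matrix of $\nabla h$, and separate estimates for $n\le12$ and $n\ge13$. By adding further estimates to that scheme, Li, Xu, Xu and Zhao \cite{lxxz} have reached the stronger bound $S>\frac85n$, which we do not recover.

Our proof needs none of these four steps. It differs from the earlier ones in two ways. First, we do not symmetrize $\nabla^2h$. We apply one Cauchy--Schwarz inequality to each of the cubic forms $\nabla_l\nabla h$, and this takes the place of the Gram matrix inequality. Second, we use two test functions. Neither gives a contradiction alone, but each restricts the curvature where it approaches its supremum, and the two restrictions exclude each other.

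The remaining ingredients come from earlier work. Test functions of the form $Sf_4-cf_3^2$ go back to Yang and Cheng \cite{yc}, and the generalized maximum principle is applied to such a function in \cite{clwy}. Lemma~\ref{lem:cubic} and the inequality $\delta\ge0$ below are known; see \cite[Lemmas 2.3, 3.3 and 3.4]{c}, where \eqref{eq:cubic2} is credited to Cheng and Wei \cite{cw}. Lemma~\ref{lem:hessian} is modelled on \cite[Proposition 3.2]{c}, and we combine it with the Laplacian using the same multiplier as Chen. The sum of squares $\Omega(a)$ is also retained in the Hessian estimate of \cite{lxxz}. The only results we quote without proof are the fundamental equations of a hypersurface, the identities of Simons and Peng--Terng, and the maximum principle of Omori and Yau.

Section~\ref{sec:lemmas} contains the basic formulas and two algebraic lemmas. The Laplacians of the test functions are estimated in Section~\ref{sec:estimates}, and Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}.

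\section{Notation and lemmas}\label{sec:lemmas}

Let $S>n$ be constant, and set
\[
 t=1-\frac nS\in(0,1).
\]
We multiply the ambient metric by $S$. Then $M$ is minimal in a sphere of curvature $\kappa=1/S=(1-t)/n$, and $|h|^2=1$. \emph{From now on, all quantities except the numbers $S$, $t$ and $\kappa$ refer to the rescaled metric.} The computations of Sections~\ref{sec:lemmas} and~\ref{sec:estimates} take place at one point, with a local unit normal and an orthonormal frame in which $h_{ij}=\lambda_i\delta_{ij}$. Thus $\sum_i\lambda_i=0$ and $\sum_i\lambda_i^2=1$. Put
\begin{gather*}
 A=\sum_{i,j,k}\lambda_i^2h_{ijk}^2,\qquad
 B=\sum_{i,j,k}\lambda_i\lambda_jh_{ijk}^2,\qquad
 C=\sum_{i,j,k}\lambda_ih_{ijk}^2,\\
 D_k=\sum_i\lambda_i^2h_{iik},\qquad G_k=\sum_{i,j}h_{ijk}^2 .
\end{gather*}
By the Codazzi equation, $h_{ijk}$ and $h_{ijkl}$ are symmetric in $i,j,k$. The Ricci identity and the Gauss equation give
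\begin{equation}\label{eq:ricci}
 h_{iill}-h_{llii}=(\lambda_i-\lambda_l)(\kappa+\lambda_i\lambda_l).
\end{equation}
Since $|h|$ is constant, the identities of Simons \cite{s} and Peng--Terng \cite{pt1,pt2} read
\begin{gather}
 \Delta h=-th,\qquad |\nabla h|^2=t,\label{eq:simons}\\
 |\nabla^2h|^2=\bigl(1-(2n+3)\kappa\bigr)t+3(A-2B)
 =t(2t-1)-\frac{3t(1-t)}n+3(A-2B).\label{eq:pt}
\end{gather}
Differentiating the constants $\tr h$, $|h|^2$ and $|\nabla h|^2$, we get
\begin{gather}
 \sum_ih_{iik}=\sum_i\lambda_ih_{iik}=0,\label{eq:first}\\
 \sum_ih_{iill}=0,\qquad \sum_i\lambda_ih_{iill}=-G_l,\qquad
 \sum_{i,j,k}h_{ijk}h_{ijkl}=0.\label{eq:second}
\end{gather}
The product rule and \eqref{eq:simons} give
\begin{equation}\label{eq:laplace}
 \nabla_kf_3=3D_k,\qquad \tfrac13\Delta f_3=2C-tf_3,\qquad
 \tfrac14\Delta f_4=2A+B-tf_4 .
\end{equation}

Let $a_i=\lambda_i^2-f_3\lambda_i-\frac1n$. The vectors $\one=(1,\dots,1)$, $\lambda=(\lambda_i)$ and $a=(a_i)$ of $\mathbb R^n$ are mutually orthogonal, and $D_k=\sum_ia_ih_{iik}$ by \eqref{eq:first}. Define
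\begin{gather*}
 f=|a|^2=\sum_i\lambda_i^2a_i=f_4-f_3^2-\frac1n,\\
 \delta=1-\frac2n-2f-f_3^2,\qquad
 \omega=\max\{0,\ f(1-2f-2\delta)\}.
\end{gather*}
The functions $f$, $f_3^2$, $\delta$ and $\omega$ do not depend on the choice of normal, so they are defined on all of $M$. Note that
\begin{equation}\label{eq:two-forms}
 1-2f-2\delta=f_3^2-\delta+\frac2n .
\end{equation}
We also use the following nonnegative quadratic form on $\mathbb R^n$:
\begin{equation}\label{eq:Omega}
 \Omega(v)=\sum_{i<j}(\lambda_iv_j+\lambda_jv_i)^2
 =|v|^2+\langle\lambda,v\rangle^2-2\sum_i\lambda_i^2v_i^2 .
\end{equation}

\begin{lemma}\label{lem:moments}
We have $\delta\ge0$. Moreover, if $0\le s\le t$ and $v=a-sf_3\lambda-\frac tn\one$, then $\Omega(v)\ge\omega$.
\end{lemma}

\begin{proof}
Bessel's inequality for the $k$th coordinate vector, with respect to $\one,\lambda,a$, gives
\[
 0\le1-\frac1n-\lambda_k^2,\qquad a_k^2\le f\Bigl(1-\frac1n-\lambda_k^2\Bigr).
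\]
Multiply by $\lambda_k^2$ and sum over $k$. Since $1-\frac1n-f_4=f+\delta$, we obtain
\begin{equation}\label{eq:bessel}
 0\le f+\delta,\qquad \sum_k\lambda_k^2a_k^2\le f(f+\delta).
\end{equation}
Hence the vector $b$ with $b_k=\lambda_k(a_k-f)$ satisfies
$|b|^2=\sum_k\lambda_k^2a_k^2-f^2\le f\delta$.
This proves $\delta\ge0$ if $f>0$. If $f=0$, use the first inequality in \eqref{eq:bessel}.

By \eqref{eq:bessel} and \eqref{eq:two-forms}, $\Omega(a)\ge f(f_3^2-\delta+\frac2n)$. Substituting $\lambda_k^2=a_k+f_3\lambda_k+\frac1n$ shows that $\sum_k\lambda_k^3a_k=f_3f+\langle a,b\rangle$. Therefore
\[
 f_3\sum_k\lambda_k^3a_k\ge f\bigl(f_3^2-|f_3|\sqrt\delta\bigr)\ge\frac f2(f_3^2-\delta).
\]
The vector $a-v=sf_3\lambda+\frac tn\one$ is orthogonal to $a$. Expanding \eqref{eq:Omega}, and using $\Omega(a-v)\ge0$ and $t\ge s$, we find
\[
 \Omega(v)=\Omega(a)+\Omega(a-v)+4sf_3\sum_k\lambda_k^3a_k+\frac{4t}nf
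 \ge(1+2s)f\Bigl(f_3^2-\delta+\frac2n\Bigr).
\]
Since also $\Omega(v)\ge0$, it follows that $\Omega(v)\ge\omega$.
\end{proof}

For a symmetric $3$-tensor $T$, write $Q_k(T)=T_{kkk}^2+3\sum_{i\ne k}T_{iik}^2$. The sum of the $Q_k(T)$ is the part of $|T|^2$ with a repeated index. This observation and the Cauchy--Schwarz inequality give, for every $w\in\mathbb R^n$,
\begin{equation}\label{eq:cs}
 \sum_kQ_k(T)\le|T|^2,\qquad
 \Bigl(\sum_iw_iT_{iik}\Bigr)^2\le\frac{|w|^2+2w_k^2}3\,Q_k(T).
\end{equation}

\begin{lemma}\label{lem:cubic}
Put $y_k=1+2\lambda_k^2$. For every real number $c$,
\begin{gather}
 \sum_ky_kD_k^2\le tf,\label{eq:cubic1}\\
 3(A+2B)-6cC+tc^2\ge12\sum_k\frac{D_k^2}{y_k}.\label{eq:cubic2}
\end{gather}
\end{lemma}

\begin{proof}
Fix $k$ and let $x=(h_{iik})_i$. Since $x\perp\lambda$ and $|\lambda|=1$, we have $x_k^2\le(1-\lambda_k^2)|x|^2$. Hence $Q_k(\nabla h)=3|x|^2-2x_k^2\ge y_k|x|^2$. Also $D_k^2=\langle a,x\rangle^2\le f|x|^2$. Thus $y_kD_k^2\le fQ_k(\nabla h)$, and summing over $k$ gives \eqref{eq:cubic1}.

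The left side of \eqref{eq:cubic2} is $|T|^2$ for $T_{ijk}=(\lambda_i+\lambda_j+\lambda_k-c)h_{ijk}$. By \eqref{eq:first}, $\sum_i\lambda_iT_{iik}=2D_k$. So \eqref{eq:cs} with $w=\lambda$ gives $Q_k(T)\ge12D_k^2/y_k$, and we sum over $k$.
\end{proof}

\section{Main estimates}\label{sec:estimates}

We begin with a lower bound for the Hessian of $h$.

\begin{lemma}\label{lem:hessian}
For $0\le s\le t$,
\begin{equation}\label{eq:hessian}
 |\nabla^2h|^2\ge\frac{11}6f-2A+2(1+s)f_3C-s^2f_3^2+\frac{2t(1+t)}n
 +\frac\omega3+\frac{25}{4t}\sum_l\lambda_l^2D_l^2 .
\end{equation}
\end{lemma}

\begin{proof}
Set
\[
 w_{il}=\frac52a_i\lambda_l-\frac32\lambda_ia_l-sf_3\lambda_i\lambda_l
 -\frac{2t}n\lambda_i+\frac tn\lambda_l,
 \qquad \xi_l=\frac5{2t}\lambda_lD_l .
\]
Fix $l$ and consider the symmetric tensor $T_{ijk}=h_{ijkl}+\xi_lh_{ijk}$. By \eqref{eq:first}, we have $\sum_iw_{il}h_{iil}=\frac52\lambda_lD_l=t\xi_l$. Together with the last identity in \eqref{eq:second}, this gives
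\[
 |T|^2=\sum_{i,j,k}h_{ijkl}^2+t\xi_l^2,\qquad
 \sum_iw_{il}T_{iil}=\sum_iw_{il}h_{iill}+t\xi_l^2 .
\]
By \eqref{eq:cs} and the arithmetic--geometric mean inequality,
\[
 2\sum_iw_{il}T_{iil}\le|T|^2+\frac13\sum_iw_{il}^2+\frac23w_{ll}^2 .
\]
Summing over $l$, we obtain
\begin{equation}\label{eq:square}
 |\nabla^2h|^2\ge2\sum_{i,l}w_{il}h_{iill}-\frac13\sum_{i,l}w_{il}^2
 -\frac23\sum_lw_{ll}^2+\frac{25}{4t}\sum_l\lambda_l^2D_l^2 .
\end{equation}

It remains to evaluate the first three sums. From \eqref{eq:ricci} and \eqref{eq:second},
\[
 \sum_l\lambda_lh_{iill}=-G_i+\lambda_i^2-f_3\lambda_i-\kappa=-G_i+a_i+\frac tn .
\]
We use this identity for the first term of $w_{il}$, and \eqref{eq:second} for the other four. Since $\sum_lG_l=t$, $\sum_l\lambda_lG_l=C$ and $\sum_la_lG_l=A-f_3C-\frac tn$, the result is
\[
 \sum_{i,l}w_{il}h_{iill}=\frac52f-\Bigl(A-f_3C-\frac tn\Bigr)+sf_3C+\frac{2t^2}n .
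\]
The five terms of the matrix $(w_{il})$ are mutually orthogonal, because $\one,\lambda,a$ are. Hence
\[
 \sum_{i,l}w_{il}^2=\frac{17}2f+s^2f_3^2+\frac{5t^2}n .
\]
Finally, $w_{ll}=\lambda_lv_l$, where $v$ is the vector in Lemma~\ref{lem:moments}. By that lemma and \eqref{eq:Omega},
\[
 2\sum_lw_{ll}^2=|v|^2+\langle\lambda,v\rangle^2-\Omega(v)
 \le f+2s^2f_3^2+\frac{t^2}n-\omega .
\]
Substituting these three relations in \eqref{eq:square} gives \eqref{eq:hessian}.
\end{proof}

\begin{theorem}\label{thm:laplace}
If $0<t\le\frac13$, then at every point of $M$,
\begin{align}
 \frac4{3t}\Delta\Bigl(f+\frac{f_3^2}8\Bigr)&\ge\frac\delta3+\omega-\frac{f_3^2}{13},\label{eq:L1}\\
 \frac4{3t}\Delta\Bigl(f+\frac{f_3^2}{12}\Bigr)&\ge\frac\delta3+\omega-\frac23f+\frac{f_3^2}{52}.\label{eq:L2}
\end{align}
\end{theorem}

\begin{proof}
Let $(\alpha,\beta)$ be $(7,\frac56)$ or $(\frac{22}3,\frac32)$. The two functions in the statement are the corresponding cases of
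\[
 F=f+\Bigl(1-\frac\alpha8\Bigr)f_3^2=f_4-\frac\alpha8f_3^2-\frac1n .
\]
By \eqref{eq:laplace},
\begin{equation}\label{eq:DF}
 \frac43\Delta F=\frac{16}3(2A+B)-\frac{16t}3\Bigl(f+f_3^2+\frac1n\Bigr)
 -2\alpha f_3C+\alpha tf_3^2-3\alpha\sum_kD_k^2 .
\end{equation}
Write $\frac{16}3(2A+B)=(5A-6B)+\frac{17}3(A+2B)$. Formula \eqref{eq:pt} and Lemma~\ref{lem:hessian} bound the first part, and \eqref{eq:cubic2} bounds the second:
\begin{align*}
 5A-6B&\ge t(1-2t)+\frac{t(5-t)}n+\frac{11}6f+2(1+s)f_3C-s^2f_3^2
 +\frac\omega3+\frac{25}{4t}\sum_k\lambda_k^2D_k^2,\\
 \frac{17}3(A+2B)&\ge\frac{34}3cC-\frac{17}9tc^2+\frac{68}3\sum_k\frac{D_k^2}{y_k}.
\end{align*}
Choose
\[
 s=\frac{(\alpha-1)t}{17+t}\in[0,t],\qquad c=\frac{3(\alpha-1)f_3}{17+t}.
\]
With this choice the terms containing $C$ cancel in \eqref{eq:DF}, and
$s^2f_3^2+\frac{17}9tc^2=\frac{t(\alpha-1)^2}{17+t}f_3^2$. Hence
\begin{equation}\label{eq:main}
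\begin{aligned}
 \frac4{3t}\Delta F\ge{}&1-2t-\frac{1+3t}{3n}+\Bigl(\frac{11}{6t}-\frac{16}3\Bigr)f\\
 &+\Bigl(\alpha-\frac{16}3-\frac{(\alpha-1)^2}{17+t}\Bigr)f_3^2+\frac\omega{3t}+\frac Rt,
\end{aligned}
\end{equation}
where
\[
 R=\sum_k\Bigl(\frac{68}{3y_k}+\frac{25}{4t}\lambda_k^2-3\alpha\Bigr)D_k^2 .
\]

We claim that $R\ge-\beta tf$. As $t\le\frac13$, we have $\frac{25}{4t}\lambda_k^2\ge\frac{75}8(y_k-1)$. So \eqref{eq:cubic1} gives
\[
 R+\beta tf\ge\sum_k\Bigl[\frac{68}{3y_k}+\Bigl(\frac{75}8+\beta\Bigr)y_k
 -\Bigl(\frac{75}8+3\alpha\Bigr)\Bigr]D_k^2 .
\]
By the arithmetic--geometric mean inequality, each bracket is nonnegative provided that
\[
 \frac{272}3\Bigl(\frac{75}8+\beta\Bigr)\ge\Bigl(\frac{75}8+3\alpha\Bigr)^2 .
\]
For the first pair this follows from $\frac{8330}9>925>(\frac{243}8)^2$, and for the second from $986>(\frac{251}8)^2$. The claim is proved.

Replace $R/t$ by $-\beta f$ in \eqref{eq:main}. For fixed $f$, $f_3$ and $\omega$, the right side is then a decreasing function of $t$, because $f_3^2\le1$ and $(\alpha-1)^2/(17+t)^2<1$. It is therefore at least its value at $t=\frac13$. Using $\frac13-\frac2{3n}=\frac13(2f+f_3^2+\delta)$, we conclude that
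\[
 \frac4{3t}\Delta F\ge\frac\delta3+\omega+\Bigl(\frac56-\beta\Bigr)f
 +\Bigl(\alpha-5-\frac{3(\alpha-1)^2}{52}\Bigr)f_3^2 .
\]
The two choices of $(\alpha,\beta)$ give \eqref{eq:L1} and \eqref{eq:L2}.
\end{proof}

\section{Proof of Theorem 1.1}\label{sec:proof}

We use the generalized maximum principle of Omori \cite{o} and Yau \cite{y}: if $F$ is a $C^2$ function, bounded above, on a complete manifold with Ricci curvature bounded below, then there are points $p_m$ with $F(p_m)\to\sup F$ and $\limsup\Delta F(p_m)\le0$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $n<S\le\frac32n$, that is, $0<t\le\frac13$. The eigenvalues of the Ricci tensor are $(n-1)\kappa-\lambda_i^2\ge-1$. The functions $f$, $f_3^2$ and $\delta$ are nonnegative and satisfy
\begin{equation}\label{eq:simplex}
 2f+f_3^2+\delta=1-\frac2n>0 .
\end{equation}
So the maximum principle applies to both functions in Theorem~\ref{thm:laplace}. In each application we pass to a subsequence along which $f$, $f_3^2$, $\delta$ and $\omega$ converge, and we denote the limits by the same letters. We shall estimate
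\[
 L=\sup_M(6f-\delta)
\]
from above and from below.

First consider $f+\frac18f_3^2$. By \eqref{eq:simplex}, it equals $\frac18(1-\frac2n+6f-\delta)$, so the limits satisfy $6f-\delta=L$. By \eqref{eq:L1}, they also satisfy
\[
 \frac\delta3+\omega\le\frac{f_3^2}{13}.
\]
In particular $\delta\le f_3^2$. The definition of $\omega$ and \eqref{eq:two-forms} give
\[
 f\Bigl(f_3^2-\delta+\frac2n\Bigr)\le\omega\le\frac{f_3^2-\delta}{13}.
\]
Hence $f<\frac1{13}$, and so $L<\frac6{13}$.

Next consider $f+\frac1{12}f_3^2$. By \eqref{eq:L2}, the new limits satisfy
\[
 \frac\delta3+\omega+\frac{f_3^2}{52}\le\frac23f .
\]
Since $\omega\ge0$, we get $\delta\le2f$. Since $\omega\ge f(1-2f-2\delta)$, we also get
\[
 (f+\delta)\Bigl(\frac13-2f\Bigr)+\frac{f_3^2}{52}\le0 .
\]
If $f<\frac16$, this forces $f=\delta=f_3^2=0$, which \eqref{eq:simplex} forbids. So $f\ge\frac16$, and
\[
 L\ge6f-\delta\ge4f\ge\frac23 .
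\]
This contradicts $L<\frac6{13}$ and completes the proof.
\end{proof}

\end{document}
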